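\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,centering,total={6in,8.5in}]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Normal subgroups and characteristic quotients]{Normal subgroups of mapping class groups come from characteristic quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
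Ivanov asked whether every normal subgroup of the mapping class group of a closed surface is commensurable with the kernel of the outer action on a characteristic quotient of the surface group. We show that, in genus at least $2$, every normal subgroup is equal to such a kernel. The quotient can be chosen to be simple, with all of its automorphisms induced from the surface group, and the same holds for $\Out(F_n)$ and for outer automorphism groups of torsion-free non-elementary hyperbolic groups.
\end{abstract}

\maketitle

\section{Introduction}

A characteristic subgroup $K$ of a group $G$ gives rise to a homomorphism $\Out(G)\to\Out(G/K)$, whose kernel we call the \emph{outer kernel} of $K$. When $G$ is the fundamental group of the closed orientable surface $\Sigma_{\mathfrak g}$ of genus $\mathfrak g\geq1$, the group $\Out(G)$ is the extended mapping class group $MCG^{\pm}(\Sigma_{\mathfrak g})$. Its most familiar normal subgroups are outer kernels: the Torelli group, the terms of the Johnson filtration, and the congruence subgroups.

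Following a discussion with Bass, Ivanov asked whether every normal subgroup of $MCG^{\pm}(\Sigma_{\mathfrak g})$ is commensurable with an outer kernel \cite[Problem 2]{Ivanov}. This is also Problem 2.12(B) in Kirby's list \cite{Kirby}. Normal subgroups of a very different appearance have been found since, including free purely pseudo-Anosov ones \cite{DGO} and right-angled Artin groups \cite{CMM}. To our knowledge, the question has remained open.

We answer it, with equality in place of commensurability, and we also determine the image of the outer action. For a group $G$ with trivial centre and $H\leq\Out(G)$, let $\Gamma_H\leq\Aut(G)$ be the preimage of $H$, which is an extension of $H$ by $G$. Hagen and Sisto showed that finite quotients of $\Gamma_H$ can be used to separate $H$ from other outer automorphisms \cite{HS}. Running their argument with Dehn fillings of $\Gamma_H$ leads to the following criterion.

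\begin{thm}\label{thm:criterion}
Let $G$ be an infinite finitely generated group with trivial centre and no nontrivial finite normal subgroup. Let $H\leq\Out(G)$, and suppose that $\Gamma_H$ is acylindrically hyperbolic. Then for every $N\lhd H$ there is a $\Gamma_H$--invariant subgroup $K\lhd G$ such that $Q=G/K$ has these properties:
\begin{enumerate}
\item\label{item:exact} the natural map $H\to\Out(Q)$ is surjective, and its kernel is $N$;
\item\label{item:simple} $Q$ is infinite and simple;
\item\label{item:witness} there is $x\in Q$ such that $\alpha(x)$ is not conjugate to $x$ for any non-inner $\alpha\in\Aut(Q)$.
\end{enumerate}
For each $N$, there are continuum many isomorphism types of such quotients $Q$.
\end{thm}

Work of Genevois \cite{Genevois} and Genevois--Horbez \cite{GH} supplies many groups satisfying the hypothesis with $H=\Out(G)$, among them the nonabelian free groups of finite rank.

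\begin{thm}\label{thm:examples}
Let $G$ be a non-elementary hyperbolic group, or a finitely generated group with infinitely many ends. Assume that $G$ has no nontrivial finite normal subgroup. Then every $N\lhd\Out(G)$ is the outer kernel of a characteristic subgroup $K$ such that $G/K$ is infinite and simple and $\Out(G)/N\to\Out(G/K)$ is an isomorphism.
\end{thm}

For surface groups, we obtain:

\begin{cor}\label{cor:ivanov}
Let $\mathfrak g\geq2$. For every normal subgroup $N$ of $MCG^{\pm}(\Sigma_{\mathfrak g})$, there is a characteristic subgroup $K$ of $\pi_1\Sigma_{\mathfrak g}$, with infinite simple quotient, for which the sequence
$$1\to N\to MCG^{\pm}(\Sigma_{\mathfrak g})\to\Out(\pi_1\Sigma_{\mathfrak g}/K)\to1$$
is exact. In particular, the answer to Ivanov's question is positive.
\end{cor}

In genus $1$ the answer is negative, for elementary reasons (Remark~\ref{rem:torus}).

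The closest earlier work that we know is that of Coulon and Fournier-Facio \cite{CF}, who construct infinite simple characteristic quotients of free groups, and of other groups with hyperbolic features, by small cancellation in $\Aut(G)$. What Theorem~\ref{thm:criterion} adds is that the kernel of the outer action can be prescribed arbitrarily, and that the quotient has no further automorphisms. In another direction, every countable group is the outer automorphism group of a finitely generated group \cite{BW}, and even of a simple one \cite{Minasyan}. In those constructions the ambient group is built for the purpose, whereas here both $G$ and the action on it are given.

Our quotients are infinite, so we do not solve the congruence subgroup problem. When $N$ has finite index, we can arrange for the quotient to be finitely presented and acylindrically hyperbolic instead of simple (Proposition~\ref{prop:finite_index}). The following strengthening of Ivanov's question seems to need different methods.

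\begin{question}
For $\mathfrak g\geq2$, is every normal subgroup of $MCG^{\pm}(\Sigma_{\mathfrak g})$ commensurable with the outer kernel of some $K$ for which $\pi_1\Sigma_{\mathfrak g}/K$ is residually finite?
\end{question}

\subsection*{Outline of proofs}
The Hagen--Sisto version of Grossman's criterion \cite{Grossman,HS} rests on the fact that the $\Gamma_H$--orbit of an element $x\in G$ is a conjugacy class in $\Gamma_H$. One finds a test element $x$ that distinguishes the relevant automorphisms, and then looks for a quotient of $\Gamma_H$ in which it still does so. They obtain that quotient from conjugacy separability.

We take $x$ to generate a hyperbolically embedded subgroup of $\Gamma_H$. Such an $x$ distinguishes all elements of $H$ at once, and the condition survives Dehn filling along other loxodromic elements. We perform countably many fillings, of three kinds.
\begin{itemize}
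\item The first kind kills a lift of a given element of $N$. A filling can only kill large powers, so we find loxodromic elements without roots in a prescribed coset and fill twice, with coprime exponents (Proposition~\ref{prop:absorb}).
\item The second kind makes the image of $G$ simple, by the same mechanism.
\item The third kind prevents an endomorphism that does not come from $\Gamma_H$ from becoming an automorphism in the limit. Here we find a second test element, whose image under the endomorphism is not commensurable with it, and give the two elements different orders (Proposition~\ref{prop:separate}).
\end{itemize}
Only the first kind is needed to answer Ivanov's question.

Limits of small cancellation quotients were developed in \cite{Olshanskii} and, in the generality relevant here, in \cite{Hull}. The use of Dehn filling to detect non-inner automorphisms is due to Minasyan--Osin \cite{MO}. The theorem of Antol\'in--Minasyan--Sisto \cite{AMS} that provides our second test element was used by Fournier-Facio \cite{FF} to extend the criterion of \cite{HS}.

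\section{Preliminaries}

Two elements of a group $A$ are \emph{commensurable} if they have nonzero powers that are conjugate in $A$. We write $\ncl{\cdot}$ for normal closure.

\subsection{Elementary subgroups and witnesses}\label{subsec:witness}
Let $A$ act acylindrically on a hyperbolic graph $X$. Every element is then elliptic or loxodromic. A loxodromic element $g$ lies in a unique maximal virtually cyclic subgroup $E(g)$. This is the stabiliser of the pair of fixed points of $g$ in $\partial X$, and it consists of the $a\in A$ with $ag^ma^{-1}=g^{\pm m}$ for some $m\geq1$ \cite[Lemma 6.5, Corollary 6.6]{DGO}. We write $E^+(g)$ for the subgroup, of index at most $2$, that fixes both points.

We use hyperbolically embedded subgroups only through the next proposition and Theorem~\ref{thm:filling}.

\begin{prop}\label{prop:he}
Let $A$ be a group.
\begin{enumerate}
\item\label{item:E_he} If $A$ acts acylindrically on a hyperbolic graph and $g_1,\dots,g_m$ are pairwise non-commensurable loxodromic elements, then $\{E(g_1),\dots,E(g_m)\}$ is hyperbolically embedded in $A$.
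\item\label{item:malnormal} If $E$ is hyperbolically embedded in $A$ and $a\notin E$, then $E\cap aEa^{-1}$ is finite.
\item\label{item:adapted} If $x$ has infinite order and lies in a virtually cyclic hyperbolically embedded subgroup, then $A$ has a hyperbolic Cayley graph on which $A$ acts acylindrically and $x$ is loxodromic.
\end{enumerate}
\end{prop}

\begin{proof}
These are, in order, \cite[Theorem 6.8]{DGO}, \cite[Proposition 4.33]{DGO} and \cite[Theorem 1.4]{Osin}.
\end{proof}

\begin{defn}
An element $x\in A$ is a \emph{witness} if it has infinite order and $\gen x$ is hyperbolically embedded in $A$. A Cayley graph as in Proposition~\ref{prop:he}.\eqref{item:adapted} is \emph{adapted} to $x$.
\end{defn}

If $x$ is a witness, then Proposition~\ref{prop:he}.\eqref{item:malnormal} gives $E(x)=\gen x$. In particular, the normaliser of any nontrivial subgroup of $\gen x$ is $\gen x$, and so is the centraliser of $x$. A finite normal subgroup of $A$ centralises a nontrivial power of $x$, so it is trivial.

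\begin{lem}\label{lem:exists}
Let $A$ be an acylindrically hyperbolic group with no nontrivial finite normal subgroup, and let $G\lhd A$ be nontrivial. Then $G$ is nonabelian and contains a witness for $A$.
\end{lem}

\begin{proof}
Take a hyperbolic Cayley graph on which $A$ acts acylindrically and non-elementarily \cite[Theorem 1.2]{Osin}. The infinite normal subgroup $G$ also acts non-elementarily \cite[Lemma 7.1]{Osin}, so it is nonabelian. There is a unique maximal finite subgroup of $A$ normalised by $G$ \cite[Lemma 5.5]{Hull}. By uniqueness it is normal in $A$, hence trivial. A non-elementary subgroup that normalises no nontrivial finite subgroup contains a loxodromic element $x$ with $E(x)=\gen x$ \cite[Lemma 5.6]{Hull}. By Proposition~\ref{prop:he}.\eqref{item:E_he}, this $x$ is a witness.
\end{proof}

\subsection{Dehn filling}
We need the following part of the Dehn filling theorem of Dahmani--Guirardel--Osin; see \cite[Theorems 7.15 and 7.19, Remark 4.26]{DGO}.

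\begin{thm}\label{thm:filling}
Let $\{E_1,\dots,E_m\}$ be hyperbolically embedded in $A$, and let $Z\subseteq A-\{1\}$ be finite. Then there is a finite set $\mathcal F\subseteq A-\{1\}$ with the following property. If the subgroups $B_i\lhd E_i$ are disjoint from $\mathcal F$ and $J=\ncl{B_1\cup\dots\cup B_m}$, then $J\cap Z=\emptyset$, $J\cap E_i=B_i$, and $E_i/B_i$ is hyperbolically embedded in $A/J$ for each $i$.
\end{thm}

We also need a consequence of \cite[Theorems 5.3 and 8.7]{DGO}: if $h$ is loxodromic for an acylindrical action on a hyperbolic graph, then there is $m\geq1$ such that every nontrivial element of $\ncl{h^m}$ is loxodromic.

\begin{lem}\label{lem:fill}
Let $x\in A$ be a witness, and let $h\in A$ be loxodromic on an adapted Cayley graph and not commensurable with $x$. Let $Z\subseteq A-\{1\}$ be finite, and put $J_k=\ncl{h^k}$.
\begin{enumerate}
\item\label{item:keep} For all sufficiently large $k$ such that $\gen{h^k}\lhd E(h)$, we have $J_k\cap Z=\emptyset$, and the image of $x$ is a witness in $A/J_k$.
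\item\label{item:order} If $u\in A$ has infinite order and is not commensurable with $h$, then there is $k\geq1$ for which the conclusions of \eqref{item:keep} hold and $u$ has infinite order in $A/J_k$.
\end{enumerate}
\end{lem}

\begin{proof}
For \eqref{item:keep}, apply Theorem~\ref{thm:filling} to the collection $\{\gen x,E(h)\}$, with $B_1=\{1\}$ and $B_2=\gen{h^k}$. The subgroup $B_2$ misses $\mathcal F$ once $k$ is large.

For \eqref{item:order}, recall that $\gen h$ has finite index in $E(h)$. Hence there is $d\geq1$ such that $\gen{h^k}\lhd E(h)$ whenever $d$ divides $k$. We take $k$ to be a large multiple of $d$, and consider three cases.

If $u$ is elliptic, we also make $k$ a multiple of the integer $m$ above. Then $J_k$ contains no nontrivial elliptic element, so it contains no nontrivial power of $u$. If $u$ is commensurable with $x$, then it has infinite order in $A/J_k$ because $x$ does. Otherwise $x,h,u$ are pairwise non-commensurable loxodromic elements. Theorem~\ref{thm:filling}, applied to $\{\gen x,E(h),E(u)\}$ with $B_1=B_3=\{1\}$, then gives $J_k\cap E(u)=\{1\}$ for large $k$.
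\end{proof}

\subsection{A Grossman-type criterion}
Let $G$ have trivial centre. We identify $G$ with $\Inn(G)$, so that
$$\gamma g\gamma^{-1}=\gamma(g)\qquad\text{for all }\gamma\in\Aut(G)\text{ and }g\in G.$$
Let $\Psi:\Aut(G)\to\Out(G)$ be the quotient map. The following adapts the argument for the separability criterion in \cite[Section 2.5]{HS} to arbitrary quotients of $\Gamma_H$.

\begin{prop}\label{prop:grossman}
Let $H\leq\Out(G)$ and $R\lhd\Gamma_H$, and put $K=G\cap R$ and $Q=G/K$. Suppose that there is $x\in G$ such that the centraliser of $xR$ in $\Gamma_H/R$ is contained in $GR/R$. Then $K$ is $\Gamma_H$--invariant, and the following are equivalent for $\gamma\in\Gamma_H$:
\begin{enumerate}
\item\label{item:inR} $\Psi(\gamma)\in\Psi(R)$;
\item\label{item:inner} $\gamma$ induces an inner automorphism of $Q$;
\item\label{item:conj} $\gamma(x)K$ is conjugate to $xK$ in $Q$.
\end{enumerate}
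In particular, the kernel of $H\to\Out(Q)$ is $\Psi(R)$.
\end{prop}

\begin{proof}
The subgroup $K$ is normal in $\Gamma_H$, which means that it is invariant. If $\rho\in R$ and $g\in G$, then $\rho(g)g^{-1}=\rho g\rho^{-1}g^{-1}$ lies in both $G$ and $R$. So $R$ acts trivially on $Q$, and \eqref{item:inR} implies \eqref{item:inner}. Clearly \eqref{item:inner} implies \eqref{item:conj}. Finally, suppose that $\gamma(x)K=gxg^{-1}K$ for some $g\in G$. Then $g^{-1}\gamma$ commutes with $x$ modulo $R$. Hence $\gamma\in GR$, which is \eqref{item:inR}.
\end{proof}

\section{Filling lemmas}
In this section we show that a lift of any given outer automorphism can be killed while a witness is preserved.

\subsection{Loxodromic elements without roots}
Lemma~\ref{lem:fill} allows all large exponents provided that $\gen h$ is normal in $E(h)$. We need such elements in prescribed cosets. Similar statements appear in \cite[Section 5]{AMS}; we prove the version that we use.

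\begin{lem}\label{lem:roots}
Let $x\in A$ be a witness, let $X$ be an adapted Cayley graph, and let $a,b\in A-\gen x$. For all sufficiently large $n$, the element
$$g=ax^nbx^{-n}$$
is loxodromic, is not commensurable with $x$, and satisfies $E^+(g)=\gen g$. In particular, $\gen{g^k}\lhd E(g)$ for every $k\geq1$.
\end{lem}

\begin{proof}
Let $o$ be the identity vertex, and fix geodesics $[o,xo]$, $[o,ao]$ and $[o,bo]$. Let $L$ be the concatenation of the paths $x^i[o,xo]$, $i\in\Z$. It is a quasigeodesic, which we orient so that $x$ moves it forwards. A \emph{line} is a translate $cL$. It depends, together with its orientation, only on the coset $c\gen x$. Since the action is acylindrical and $E(x)=\gen x$, lines have \emph{bounded overlap}: for every $r$ there is $D(r)$ such that
$$\operatorname{diam}\big(cL\cap N_r(c'L)\big)\leq D(r)\qquad\text{whenever }c\gen x\neq c'\gen x.$$
See \cite[Proposition 6]{BF} or the proof of \cite[Theorem 6.8]{DGO}. In particular, distinct lines have no common endpoint in $\partial X$.

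\smallskip
\emph{An axis for $g$.} Let $\sigma$ be the subpath of $aL$ from $ao$ to $ax^no$. Let $\tau$ be the subpath of $gL=ax^nbL$ from $ax^nbo$ to $go$. Thus $\sigma$ runs forwards along its line and $\tau$ runs backwards. The $\gen g$--translates of
$$[o,ao]\cdot\sigma\cdot ax^n[o,bo]\cdot\tau$$
concatenate to a bi-infinite path $P$. We call the paths $g^i\sigma$ and $g^i\tau$ the \emph{long pieces} of $P$. Each has length at least $n$.

A subpath of $P$ of length less than $n$ is contained in a translate of one of two bi-infinite paths that do not depend on $n$. One consists of a ray of $L$, then $[o,bo]$, then a ray of $bL$. The other consists of a ray of $L$, then $[o,ao]$, then a ray of $aL$. Since $a,b\notin\gen x$, in each case the two rays have different endpoints at infinity, so both paths are quasigeodesics. By the local-to-global principle \cite[Chapitre 3]{CDP}, for large $n$ the path $P$ is a quasigeodesic with constants independent of $n$. Hence $g$ is loxodromic.

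By the Morse lemma, there is $r$ independent of $n$ with the following property: if two paths, each of which is a line or a translate of $P$, have the same endpoints at infinity, then they are at Hausdorff distance at most $r$.

\smallskip
\emph{Non-commensurability.} If $g$ were commensurable with $x$, then $P$ would have the same endpoints as some line $\ell$. Both $\sigma$ and $\tau$ would lie in $N_r(\ell)$. For large $n$, bounded overlap would give $aL=\ell=ax^nbL$, contradicting $b\notin\gen x$.

\smallskip
\emph{The elementary closure.} Let $e\in E^+(g)$, so that $e\sigma\subseteq N_r(P)$. Choose points of $P$ within distance $r$ of the two endpoints of $e\sigma$, and let $P'$ be the subpath of $P$ between them. Then $P'$ fellow-travels $e\sigma$, with a constant independent of $n$, and its length is bounded below by an increasing linear function of $n$. Since $e$ fixes each endpoint of $P$, the paths $P'$ and $e\sigma$ run in the same direction when $n$ is large.

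The path $P'$ either contains an entire long piece or meets at most two of them. In both cases it shares with some long piece $\sigma'$ a segment whose length tends to infinity with $n$. For large $n$, bounded overlap therefore shows that $e\sigma$ and $\sigma'$ lie on the same line, and they traverse it in the same direction. As $e\sigma$ runs forwards, we must have $\sigma'=g^i\sigma$ for some $i$.

It follows that $g^{-i}e$ stabilises the coset $a\gen x$, so $g^{-i}e\in a\gen xa^{-1}\cap E(g)$. This intersection is trivial because $g$ and $x$ are not commensurable. Hence $E^+(g)=\gen g$. Finally, $\gen{g^k}$ is characteristic in $E^+(g)$, which is normal in $E(g)$.
\end{proof}

\subsection{Absorbing an element into a subgroup}

\begin{prop}\label{prop:absorb}
Let $x\in A$ be a witness, let $t\in A$, and let $Z\subseteq A-\{1\}$ be finite. Let $S\leq A$ be normalised by $x$ and by $t$, and suppose that $S\not\leq\gen x$. Then there is $J\lhd A$ such that:
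\begin{enumerate}
\item $J$ is the normal closure of two elements of $\gen tS$;
\item $J\cap Z=\emptyset$, and the image of $x$ is a witness in $A/J$;
\item $t\in SJ$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $b\in S-\gen x$. Then $[b,x]\neq1$, and we add this commutator to $Z$. At least one of $t$ and $tb$ lies outside $\gen x$; call it $a$. Let $g=ax^nbx^{-n}$ be as in Lemma~\ref{lem:roots}. Since $x$ normalises $S$, we have $g\in tS$. Since $t$ normalises $S$, we have $g^k\in t^kS$ for all $k$.

By Lemma~\ref{lem:fill}.\eqref{item:keep}, for every sufficiently large $k$ the subgroup $\ncl{g^k}$ misses $Z$, and $x$ remains a witness in $A_1=A/\ncl{g^k}$. Fix such a $k$. In $A_1$, the image of $t^k$ lies in the image of $S$.

The images of $x,t,S,Z$ in $A_1$ satisfy the hypotheses of the proposition, because the images of $b$ and $x$ do not commute. So we can repeat the construction in $A_1$. Every sufficiently large exponent $k'$ is allowed, and we choose one that is coprime to $k$. Let $J$ be the kernel of the map from $A$ to the resulting quotient. The first two conclusions hold by construction. The subgroup $SJ$ contains $t^k$ and $t^{k'}$, so it contains $t$.
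\end{proof}

\section{Test elements for non-inner endomorphisms}

The next proposition is what allows us to control the image of $H$ in $\Out(Q)$.

\begin{prop}\label{prop:separate}
Let $G\lhd A$ be nonabelian, and let $x\in G$ be a witness for $A$. Let $\theta:G\to G$ be an endomorphism that is not given by conjugation by an element of $A$, and let $Z\subseteq A-\{1\}$ be finite. Then there are $w\in G$ and $J\lhd A$, with $J\leq G$, such that:
\begin{enumerate}
\item $J\cap Z=\emptyset$, and the image of $x$ is a witness in $A/J$;
\item exactly one of $w$ and $\theta(w)$ lies in $J$.
\end{enumerate}
\end{prop}

We use the following special case of \cite[Theorem 7.1]{AMS}.

\begin{thm}\label{thm:AMS}
Let $A$ act acylindrically on a hyperbolic Cayley graph. Let $B\leq A$ be a subgroup that contains a loxodromic element, is not virtually cyclic, and normalises no nontrivial finite subgroup of $A$. Suppose that $\theta:B\to A$ is a homomorphism such that $\theta(h)$ is commensurable with $h$ in $A$ for every loxodromic $h\in B$. Then $\theta$ is given by conjugation by an element of $A$.
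\end{thm}

\begin{lem}\label{lem:test}
Under the hypotheses of Proposition~\ref{prop:separate}, fix a Cayley graph adapted to $x$. Then $G$ contains a loxodromic element $h$ that is commensurable with neither $x$ nor $\theta(h)$.
\end{lem}

\begin{proof}
Since $G$ is nonabelian, there is $b\in G-\gen x$. Lemma~\ref{lem:roots}, with $a=b$, gives a loxodromic element $g\in G$ that is not commensurable with $x$. By Lemma~\ref{lem:fill}.\eqref{item:keep}, there is $k\geq1$ such that $x$ has infinite order modulo $B=\ncl{g^k}$. Thus $B\leq G$, and no element of $B$ is commensurable with $x$.

We have $x\notin E(g)$, so $E(g)\cap xE(g)x^{-1}$ is finite. As $B$ contains $g^k$ and $xg^kx^{-1}$, it acts non-elementarily, and its centraliser in $A$ is finite. Both this centraliser and the maximal finite subgroup normalised by $B$ are finite normal subgroups of $A$. Hence both are trivial.

Suppose that $\theta(h)$ is commensurable with $h$ for every loxodromic $h\in B$. By Theorem~\ref{thm:AMS}, there is $c\in A$ such that the homomorphism $\theta':G\to A$ defined by $\theta'(y)=c^{-1}\theta(y)c$ is the identity on $B$. For $y\in G$ and $v\in B$, we then have
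$$\theta'(y)\,v\,\theta'(y)^{-1}=\theta'(yvy^{-1})=yvy^{-1}.$$
So $y^{-1}\theta'(y)$ centralises $B$, and is therefore trivial. This says that $\theta$ is conjugation by $c$, contrary to our hypothesis. Hence $B$ contains the required element.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:separate}]
Let $h$ be given by Lemma~\ref{lem:test}. If $\theta(h)$ has finite order $m$, take $J=\{1\}$ and $w=h^m$. Otherwise, apply Lemma~\ref{lem:fill}.\eqref{item:order} with $u=\theta(h)$, and take $J=\ncl{h^k}$ and $w=h^k$. Then $w\in J$ and $\theta(w)=u^k\notin J$.
\end{proof}

All the ingredients for the criterion are now in place.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Write $A=\Gamma_H$ and $M=\Psi^{-1}(N)$, so that $G\leq M\lhd A$. Fix generators $s_1,\dots,s_r$ of $G$. Since $G$ is finitely generated, $A$ is countable.

A finite normal subgroup of $A$ meets $G$ trivially, so it commutes with $G$. It therefore consists of trivial automorphisms. By Lemma~\ref{lem:exists}, $G$ is nonabelian and contains a witness $x$ for $A$. Fix $b\in G-\gen x$, so that $[b,x]\neq1$.

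A \emph{stage} is a pair $(R,Z)$ such that:
\begin{itemize}
\item $R\lhd A$ and $R\leq M$;
\item $Z$ is a finite subset of $A-R$ containing $[b,x]$;
\item $xR$ is a witness in $A/R$.
\end{itemize}
For example, $(\{1\},\{[b,x]\})$ is a stage. At every stage, the image of $G$ in $A/R$ is nonabelian. A stage $(R',Z')$ \emph{extends} $(R,Z)$ if $R\leq R'$ and $Z\subseteq Z'$.

Consider the following countable list of conditions on a stage.
\begin{enumerate}
\item[(a)] For each $t\in M$, the condition that $t\in GR$.
\item[(b)] For each pair $q,y\in G$, the condition that $q\in R$ or $y\in S_qR$, where $S_q$ is the normal closure of $q$ in $G$.
\item[(c)] For each $\mathbf y=(y_1,\dots,y_r)\in G^r$, the condition that one of the following holds:
\begin{itemize}
\item there is $\gamma\in A$ with $\gamma s_j\gamma^{-1}\in y_jR$ for all $j$; or
\item there is a word $W$ such that one of $W(s_1,\dots,s_r)$ and $W(y_1,\dots,y_r)$ lies in $R$ and the other lies in $Z$.
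\end{itemize}
\end{enumerate}
Once one of these conditions holds at a stage, it holds at every extension of that stage.

\begin{claim}\label{claim:extend}
Given a stage $(R,Z)$ and a condition on the list, some extension of $(R,Z)$ satisfies the condition.
\end{claim}

\begin{proof}
We use bars for images in $\bar A=A/R$. Whenever we apply Proposition~\ref{prop:absorb} or~\ref{prop:separate} to $\bar A$, $\bar x$ and $\bar Z$, we let $R'$ be the preimage in $A$ of the resulting subgroup $J$. Then $(R',Z)$ is a stage provided that $J\leq\bar M$.

For (a), apply Proposition~\ref{prop:absorb} to $\bar t$ and $S=\bar G$. This is permitted because $\bar G$ is normal and nonabelian. The subgroup $J$ is normally generated by elements of $\gen{\bar t}\bar G\leq\bar M$, so $J\leq\bar M$.

For (b), we may assume that $\bar q\neq1$. The subgroup $S=\bar S_q$ is normalised by $\bar x$ and $\bar y$. It is not contained in $\gen{\bar x}$, for otherwise its normaliser would be $\gen{\bar x}$, which cannot contain the nonabelian group $\bar G$. Apply Proposition~\ref{prop:absorb} to $\bar y$ and $S$. This time $J\leq\bar G$.

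For (c), suppose first that $\bar s_j\mapsto\bar y_j$ does not define an endomorphism of $\bar G$. Then there is a word $W$ with $W(s_1,\dots,s_r)\in R$ and $W(y_1,\dots,y_r)\notin R$, and we add the latter element to $Z$. Suppose next that it defines an endomorphism $\theta$. If $\theta$ is conjugation by an element of $\bar A$, then the condition already holds. If not, Proposition~\ref{prop:separate} gives $J\leq\bar G$ and $w\in\bar G$. Write $w=W(\bar s_1,\dots,\bar s_r)$. Exactly one of $W(s_1,\dots,s_r)$ and $W(y_1,\dots,y_r)$ lies in $R'$, and we add the other to $Z$.
\end{proof}

Enumerate the conditions, and use the claim to build a sequence of stages $(R_i,Z_i)$, each extending the previous one, such that $(R_i,Z_i)$ satisfies the $i$th condition. Put
$$R=\bigcup_iR_i,\qquad K=G\cap R,\qquad Q=G/K\cong GR/R.$$
Then $R$ is a normal subgroup of $A$, it is contained in $M$, and it is disjoint from every $Z_i$.

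The element $x$ has infinite order modulo each $R_i$, hence modulo $R$. So $Q$ is infinite. If $q\in G-K$, then the conditions (b) show that $Q$ is normally generated by $qK$. This proves \eqref{item:simple}.

If $\gamma\in A$ commutes with $x$ modulo $R$, then it does so modulo some $R_i$. Since $xR_i$ is a witness, $\gamma\in\gen xR_i\leq GR$. Thus Proposition~\ref{prop:grossman} applies. It shows that $K$ is $\Gamma_H$--invariant, and that the kernel of $H\to\Out(Q)$ is $\Psi(R)$. The conditions (a) give $GR=M$, so $\Psi(R)=N$.

Now let $\alpha\in\Aut(Q)$, and choose $y_j\in G$ with $\alpha(s_jK)=y_jK$. For every word $W$, we have $W(s_1,\dots,s_r)\in R$ if and only if $W(y_1,\dots,y_r)\in R$. Hence the second alternative in condition (c) for $\mathbf y$ fails at every stage. So the first holds at some stage, and $\alpha$ is induced by an element of $\Gamma_H$. This completes the proof of \eqref{item:exact}. Item \eqref{item:witness} follows from this and the equivalence of \eqref{item:inner} and \eqref{item:conj} in Proposition~\ref{prop:grossman}.

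It remains to count the quotients. Given a stage $(R_i,Z_i)$, apply Lemma~\ref{lem:roots} in $A/R_i$, with both $a$ and $b$ equal to the image of $b$. Together with Lemma~\ref{lem:fill}.\eqref{item:keep}, this gives $w\in G-R_i$ such that $(\ncl wR_i,Z_i)$ is a stage. The pair $(R_i,Z_i\cup\{w\})$ is a stage as well. The first choice forces $w\in K$ and the second forces $w\notin K$. Inserting such a choice after every step of the construction produces continuum many distinct subgroups $K$. A countable group is a quotient of $G$ in only countably many ways, so we obtain continuum many isomorphism types.
\end{proof}

\section{Surface groups and other examples}

We first check the hypotheses of the criterion.

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
The centre of $G$ is finite, hence trivial. The group $\Aut(G)$ is acylindrically hyperbolic by \cite{Genevois} if $G$ is one-ended and hyperbolic, and by \cite{GH} if $G$ has infinitely many ends. Apply Theorem~\ref{thm:criterion} with $H=\Out(G)$. A $\Gamma_H$--invariant subgroup is then the same as a characteristic subgroup.
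\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ivanov}]
By the Dehn--Nielsen--Baer theorem, $MCG^{\pm}(\Sigma_{\mathfrak g})=\Out(\pi_1\Sigma_{\mathfrak g})$ \cite[Chapter 8]{FM}, so this is a case of Theorem~\ref{thm:examples}. Here the required acylindrical hyperbolicity is classical. Indeed, $\Aut(\pi_1\Sigma_{\mathfrak g})$ is the extended mapping class group of the once-punctured surface. It acts non-elementarily and acylindrically on the curve graph of that surface, which is hyperbolic \cite{MM,Bowditch}.
\end{proof}

\begin{remark}
If $\Aut(G)$ is acylindrically hyperbolic and $G$ is as in Theorem~\ref{thm:criterion}, then every $\Gamma_H$ is acylindrically hyperbolic, because it contains the non-elementary subgroup $\Inn(G)$. So the criterion also applies to normal subgroups of orientation-preserving mapping class groups, of Torelli groups, and of mapping class groups of punctured hyperbolic surfaces. In those cases $K$ is invariant under the corresponding $\Gamma_H$, but need not be characteristic.
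\end{remark}

\begin{remark}\label{rem:torus}
The characteristic subgroups of $\Z^2$ are the subgroups $m\Z^2$, so every outer kernel in $GL_2(\Z)$ is trivial or has finite index. Since $GL_2(\Z)$ is virtually a nonabelian free group, it has infinite normal subgroups of infinite index. These are not commensurable with any outer kernel.
\end{remark}

For subgroups of finite index, we can stop the construction after finitely many steps.

\begin{prop}\label{prop:finite_index}
Let $\mathfrak g\geq2$, and let $N\lhd MCG^{\pm}(\Sigma_{\mathfrak g})$ have finite index. Then $N$ is the outer kernel of a characteristic subgroup $K$ such that $\pi_1\Sigma_{\mathfrak g}/K$ is finitely presented and acylindrically hyperbolic.
\end{prop}

\begin{proof}
We keep the notation from the proof of Theorem~\ref{thm:criterion}, with $G=\pi_1\Sigma_{\mathfrak g}$ and $A=\Aut(G)$. The group $A$ is finitely presented, and $M$ has finite index in it. Apply case (a) of Claim~\ref{claim:extend} to each element of a finite generating set of $M$. This gives a stage $(R,Z)$ with $GR=M$, in which $R$ is the normal closure of a finite set. By Proposition~\ref{prop:grossman}, the outer kernel of $K=G\cap R$ is $N$.

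The group $G/K\cong M/R$ has finite index in the finitely presented group $A/R$, so it is finitely presented. It acts acylindrically on a Cayley graph of $A/R$ adapted to $xR$, and it contains the loxodromic element $xR$. It is not virtually cyclic, since otherwise it would lie in $E(xR)=\gen{xR}$ and be abelian. Hence it is acylindrically hyperbolic \cite[Theorem 1.1]{Osin}.
\end{proof}

\begin{remark}
In Proposition~\ref{prop:finite_index}, the finite group $MCG^{\pm}(\Sigma_{\mathfrak g})/N$ acts freely on the orbit of the conjugacy class of $xK$. If these finitely many classes remained distinct in some finite quotient of $G/K$, then Grossman's argument would show that $N$ contains a congruence subgroup. We do not know whether this can be arranged. Compare \cite{Wilton}, where the congruence subgroup property is deduced from the hypothesis that hyperbolic groups are residually finite.
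\end{remark}

\end{document}
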